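\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\cupL}{{\smile}}
\newcommand{\capL}{{\frown}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\QED}{\qquad Q.E.D.\medskip}

\begin{document}
\title{Stabilizations and perturbations of connected sums of bridge surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gordon conjectured, and Qiu and Bachman proved, that a connected sum of unstabilized Heegaard splittings is unstabilized. We extend this theorem to 3-manifolds containing links. In particular, we prove J.~H.~Lee's conjecture that a connected sum of unperturbed bridge spheres is unperturbed. We also show that a bridge sphere factors along every decomposing sphere, uniquely up to moving perturbations between the factors, and that Lee's statement is false for bridge tori.
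\end{abstract}

{\bf Keywords}: Amalgamation, bridge surface, connected sum, perturbation, stabilization.

AMS Classification: 57K10, 57K30

\section{Introduction}

Throughout, $M$ is a compact, connected, orientable 3-manifold without spherical boundary components, and $L$ is a possibly empty link in its interior. A \emph{bridge surface} for $(M,L)$ is the surface $\Sigma$ of a Heegaard splitting $M=V\cup_\Sigma W$ such that $L\cap V$ and $L\cap W$ consist of arcs, the \emph{bridges}, that are simultaneously parallel into $\Sigma$. A \emph{bridge disk} is a disk in $V$ or $W$ which is bounded by a bridge and an arc of $\Sigma$, its \emph{shadow}, and otherwise misses $L$. A \emph{compressing disk} is a properly embedded disk in $V$ or $W$ which misses $L$ and has its boundary in $\Sigma$; it need not be essential. All isotopies preserve the link.

We call $\Sigma$ \emph{stabilized} if there are compressing disks on opposite sides whose boundaries cross in a single point. We call it \emph{perturbed} if the boundary of a compressing disk on one side crosses, in a single point, the shadow of a bridge disk on the other. For spheres this is the usual notion (Lemma 2.1.4).

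Let $P\subset M$ be a separating sphere that either misses $L$ or crosses it in two points $x,y$. Cut along $P$ and fill in balls $B_\pm$, each containing an unknotted arc if $P$ meets $L$. This gives two pairs $(M_\pm,L_\pm)$. A circle in $P-L$ is \emph{essential} if it separates $x$ from $y$. Disjoint circles in $P-L$ bound disjoint disks in $B_\pm$ which meet the arc once if their boundary is essential, and miss it otherwise. These disks are unique up to isotopy, and we call them \emph{caps}. Suppose that $\Sigma\cap P$ is one circle, essential if $P$ meets $L$. Capping the two halves of $\Sigma$ gives bridge surfaces $\Sigma_\pm$ for $(M_\pm,L_\pm)$. We then say that $\Sigma$ is a \emph{connected sum along $P$} with \emph{factors} $\Sigma_\pm$.

Gordon's conjecture [Ki, Problem 3.91] says that when $L=\emptyset$, a connected sum is stabilized only if a factor is. It was proved by Qiu [Q] (see also [QS]) and by Bachman [B]. Lee [Le, Conjecture 1.2] proposed the following analogue for knots in $S^3$.

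\head{Lee's conjecture.} A connected sum of two unperturbed bridge spheres is unperturbed.

\medskip
Our main result contains both statements.

\head{Theorem 1.} {\it Let $\Sigma$ be a connected sum along $P$.

(1) If $\Sigma$ is a sphere, then $\Sigma$ is perturbed if and only if one of its factors is perturbed.

(2) If $P$ misses $L$, then $\Sigma$ is stabilized if and only if one of its factors is stabilized. If moreover neither factor is stabilized, then $\Sigma$ is perturbed if and only if one of its factors is perturbed.}

\medskip
In the same two situations we prove that factors always exist and are essentially unique.

\head{Theorem 2.} {\it Let $\Sigma$ be any bridge surface for $(M,L)$, and let $P$ be any sphere as above. Suppose that $\Sigma$ is a sphere or that $P$ misses $L$. Then $\Sigma$ is isotopic to a connected sum along $P$. The factors are unique up to isotopy and finitely many applications of the following move:

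(1) if $P$ misses $L$, destabilize one factor and stabilize the other;

(2) if $P$ meets $L$, remove a perturbation from one factor and perturb the other.

\noindent In particular, the factors of an unperturbed bridge sphere are unique up to isotopy.}

\medskip
It is natural to expect Theorem 1(1) to hold in every genus. It already fails in genus one.

\head{Theorem 3.} {\it There are a bridge torus for a knot in $S^2\times S^1$ and a bridge sphere for the figure-eight knot, neither of them stabilized or perturbed, which have a perturbed connected sum along the knots.}

\head{Comments on the theorems.}

(1) For $L=\emptyset$, Theorem 1 is Gordon's conjecture, and our proof does not use the earlier ones. Theorem 2 for $L=\emptyset$ is contained in the work of Scharlemann [Sa] and Freedman and Scharlemann [FS]; see also [B].

(2) Lee obtained his conjecture for factors whose double branched covers are unstabilized splittings [Le]. It was known that a bridge sphere of a composite knot is a connected sum along \emph{some} decomposing sphere [Sb], [D], [HS].

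(3) Let $U(K)$ be the set of bridge numbers of the unperturbed bridge spheres of a knot $K$. Theorems 1 and 2 give
$$U(K_1\# K_2)=\{\,b_1+b_2-1 \mid b_1\in U(K_1),\ b_2\in U(K_2)\,\}.$$
Thus all non-minimal bridge spheres of $K_1\#K_2$ are perturbed if and only if this is true of both $K_1$ and $K_2$.

(4) For sums along the link in positive genus, a weaker form of Theorem 1 survives (Theorem 4 in Section 2.3). It gives a cancelling pair of disks in a generalized splitting equivalent to a factor. We do not know a criterion in terms of disks on the factors themselves. The obstruction is the one behind the degeneration of tunnel number [Mo], [T].

\medskip
The main step of the proof is to cut \emph{all} level surfaces of a Morse function along $P$ and cap them off. We then follow the result through a one-parameter family. Such families are used in [RS] and [FS], and generalized splittings are the basis of [B]. Our compression bodies are those of [HS] and [TT]. Amalgamation comes from [Sc], and from [T] in the presence of a link.

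\section{The outline of Theorems 1 and 2}

\subsection{Stacks}

\head{Definition 2.1.1.} A \emph{compression body} is a possibly disconnected pair $(C,T)$ with a \emph{handle structure} of the following kind. Start with a product $(F\times I,Z\times I)$, where $F$ is a closed orientable surface and $Z\subset F$ is finite, and with finitely many balls, each containing at most one unknotted arc. Here $F$ may be empty or contain spheres. Attach 1-handles to $F\times\{1\}$ and to the balls. A 1-handle either misses $T$ or is \emph{weighted}, meaning that its core is part of $T$. Put $\partial_-C=F\times\{0\}$ and $\partial_+C=\partial C-\partial_-C$. An arc of $T$ is a \emph{bridge}, a \emph{vertical arc} or a \emph{ghost arc} according as it has two, one or no ends on $\partial_+C$.

\medskip
The \emph{spine} of a handle structure is the graph formed by the centers of the balls and the cores of the 1-handles, extended down to $\partial_-C$. Its ends on $\partial_-C$ are its \emph{feet}. We regard the handles as thin, so that at every other point $z\in\partial_-C$ there is a \emph{fiber} $z\times I$ running to $\partial_+C$. The structure is \emph{reduced} if the only feet on $T$ are ends of ghost arcs. Any structure is made reduced by cancelling the weighted handles on vertical arcs against balls, and this does not change the fibers at points off $T$. Recall that every compressing disk for $\partial_+C$ is the co-core of a 1-handle in some handle structure. The co-core of a weighted handle is a \emph{cut disk}.

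\head{Definition 2.1.2.} Let the boundary components of a pair $(X,T)$ be divided into a \emph{bottom} and a \emph{top}. A \emph{splitting} of $X$ is a decomposition $X=V\cup_\Sigma W$ into compression bodies, where $\partial_-V$ is the bottom and $\partial_-W$ is the top. We call $\Sigma=\partial_+V=\partial_+W$ the \emph{thick surface}. The pair $X$ is \emph{low} (resp.\ \emph{high}) if it is a compression body whose negative boundary is the bottom (resp.\ the top). It then has a \emph{trivial} splitting, in which $W$ (resp.\ $V$) is a product.

A \emph{cancelling pair} consists of a compressing disk $D$ and a disk $E$ on the other side of $\Sigma$ such that $\partial D$ crosses $E\cap\Sigma$ in a single point. It is \emph{stabilizing}, \emph{meridional} or \emph{perturbing} according as $E$ is a compressing disk, a cut disk or a bridge disk. To \emph{cancel} the pair is to transfer a neighborhood of $E$ to the side containing $D$. The result is again a splitting.

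\medskip
Let $X_i=V_i\cup W_i$ ($i=1,2$) be splittings, where $F=X_1\cap X_2$ is a union of components of the top of $X_1$ and of the bottom of $X_2$. We say that amalgamation along $F$ is \emph{allowed} if no point of $F$ is an end of both a ghost arc of $W_1$ and a ghost arc of $V_2$. In this case $W_1$ and $V_2$ have handle structures without common feet. Extend the spine of $V_2$ through $W_1$ by the fibers at its feet on $F$. Add to $V_1$ a regular neighborhood of the extended spine and of $\partial_-V_2-F$. The result is the lower compression body of a splitting of $X_1\cup X_2$, the \emph{amalgamation}. The same rule applied upside down gives an isotopic surface, since in both cases $F$ is tubed along the handles of $W_1$ on one side and those of $V_2$ on the other. Lemma 3.2.1 shows that the choices do not matter.

\head{Definition 2.1.3.} A \emph{stack} on $(M,L)$ is a decomposition into \emph{layers} $X_1,\dots,X_n$, each with a splitting, such that the top of $X_k$ is the bottom of $X_{k+1}$. These common boundaries are the \emph{thin surfaces}. Layers may be empty or disconnected. A bridge surface is a stack with one layer. Two stacks are \emph{equivalent} if they are related by isotopies, amalgamations along thin surfaces, and their inverses. A stack is \emph{ghost-free} if it has no ghost arcs. It is \emph{spherical} if $M=S^3$ and all components of its thick and thin surfaces are spheres.

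\head{Lemma 2.1.4.} {\it A bridge sphere is perturbed if and only if it has bridge disks on opposite sides which meet in exactly one point, lying on $L$.}

\head{Proof.} Given two such disks, the frontier of a neighborhood of one forms a perturbing pair with the other. Conversely, let $(D,E)$ be a perturbing pair with $D\subset V$. Let $z$ be an end of the shadow of $E$, and let $e$ be the part of the shadow between $z$ and $\partial D$. The disk $D$ cuts $V$ into two trivial tangles. In the one containing $z$, choose a bridge disk $\Delta$ for the bridge ending at $z$. Push the intersections of its shadow with $e-\{z\}$ along $e$ and across $D$. Then $\Delta\cap E=\{z\}$.\QED

\head{Proposition 1.} {\it To each ghost-free or spherical stack $\cS$ one can assign a splitting $A(\cS)$ of $(M,L)$, well defined up to isotopy, with the following properties.

(1) $A(\cS)$ is unchanged by an amalgamation, and $A(\cS)=\cS$ if $\cS$ has one layer.

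(2) If a layer of $\cS$ has a stabilizing or perturbing pair, then $A(\cS)$ has a pair of the same kind. If the pair is stabilizing or $\cS$ is spherical, then cancelling commutes with $A$.

(3) Suppose that a sphere lies in one layer and is the union of two co-cores with a common boundary on the thick surface. Then it is also such a union for a splitting isotopic to $A(\cS)$.}

\subsection{Cutting a Morse function along $P$}

\head{Definition 2.2.1.} A \emph{bridge function} for $M=V\cup_\Sigma W$ is a Morse function $f:M\to[0,1]$ with $V=f^{-1}[0,\frac12]$, equal to $0$ on $\partial_-V$ and to $1$ on $\partial_-W$, such that:

(1) its critical points are interior, of index at most 1 in $V$ and at least 2 in $W$;

(2) $f|L$ has exactly one critical point on each bridge, and this is a local extremum of $f$.

\noindent The \emph{special points} are the critical points of $f$, the critical points of $f|P$, and the points of $P\cap L$. We say that $f$ is \emph{generic} if $f|P$ is Morse and the special points are distinct and lie on distinct levels.

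\medskip
Let $f$ be generic, and take a level surface between each two consecutive special points. Cut these surfaces along $P$ and cap them off in $B_+$ and in $B_-$. The resulting closed surfaces divide $M_+$ and $M_-$ into layers. By Lemma 4.1.1 below, every layer is low or high. Giving each its trivial splitting, we obtain stacks $\cS_+(f)$ and $\cS_-(f)$.

\head{Definition 2.2.2.} A pair of stacks $(\cS'_+,\cS'_-)$ is obtained from $(\cS_+,\cS_-)$ by a \emph{pass} if, for some sign $\ep$, cancelling a pair in $\cS_\ep$ gives $\cS'_\ep$, and cancelling a pair of the same kind in $\cS'_{-\ep}$ gives $\cS_{-\ep}$.

\head{Proposition 2.} {\it Let $f_0$ and $f_1$ be generic bridge functions for isotopic bridge surfaces. Then $(\cS_+(f_0),\cS_-(f_0))$ and $(\cS_+(f_1),\cS_-(f_1))$ are related by a finite sequence of equivalences and passes. If $P$ misses $L$, then all stacks that occur are ghost-free and all passes are stabilizing. If the bridge surfaces are spheres, then all stacks that occur are spherical and all passes are perturbing.}

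\subsection{The proofs of Theorems 1 and 2 from Propositions 1 and 2}

\head{Lemma 2.3.1.} {\it (1) If $\Sigma$ is a connected sum along $P$, then it has a generic bridge function $f$ with $\cS_\pm(f)$ equivalent to $\Sigma_\pm$.

(2) If $\Sigma$ has a stabilizing or perturbing pair, then some isotopic surface has a generic bridge function $f$ such that one of $\cS_\pm(f)$ is equivalent to a stack with a pair of the same kind.}

\head{Proof.} (1) The disk $P\cap V$ is either a compressing disk, or is obtained from one by pushing its boundary across an end of a bridge. Choose $f$ on $V$ so that this compressing disk is parallel to the co-core of a 1-handle and $f$ has a single critical point on it, a minimum. The push can be made level-preserving in a collar of $\Sigma$, so it creates no critical point. Treat $W$ in the same way. By Lemma 4.1.1, the layers below $\Sigma$ are low and those above it are high. Hence they amalgamate to $\Sigma_\pm$.

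(2) Let $(D,E)$ be the pair. A neighborhood of $D\cup E$ is a ball meeting $L$ in at most one unknotted arc, so an isotopy moves it off $P$. We may assume that $\Sigma$ is transverse to $P$ and misses $P\cap L$. Choose $f$ so that a thin regular neighborhood of $\Sigma\cup D\cup E$ is the region between two levels and meets $P$ in annuli without special points. On the side of $P$ containing $D\cup E$, the layers in this region amalgamate to a splitting with the pair $(D,E)$.\QED

\head{Theorem 4.} {\it Let $\Sigma$ be any connected sum of bridge surfaces. If $\Sigma$ is stabilized or perturbed, then one of its factors is equivalent to a stack in which some layer has a cancelling pair.}

\head{Proof.} Apply Proposition 2 to the functions $f_0$ and $f_1$ given by parts (1) and (2) of Lemma 2.3.1. If a pass occurs, the first pass provides the required pair. If not, $f_1$ provides it.\QED

\head{The proof of Theorem 1.} Let $(D,E)$ be a stabilizing or perturbing pair for a factor. Regard the ball $B_\pm$ as very small. It can be taken to miss both disks, unless $E$ is a bridge disk ending at the point where the sum is made. In that case extend $E$ by a bridge disk of the other factor. In either case we get a pair of the same kind for $\Sigma$.

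For the converse, consider the sequence in the proof of Theorem 4. If $\Sigma$ is a perturbed sphere, then all the stacks are spherical and the pair found there is perturbing. By Proposition 1, a factor is perturbed. If $P$ misses $L$, then all the stacks are ghost-free. If a pass occurs, it is stabilizing, so a factor is stabilized by Proposition 1. Otherwise a factor has a pair of the same kind as the given pair for $\Sigma$.\QED

\head{The proof of Theorem 2.} For uniqueness, apply Lemma 2.3.1(1) to two connected sums isotopic to $\Sigma$, and apply $A$ to the sequence given by Proposition 2. By Proposition 1, equivalences become isotopies and passes become the moves in the statement. If $\Sigma$ is an unperturbed sphere, then its factors are unperturbed spheres, and no move is possible.

We turn to existence. A stabilization or perturbation can be performed in a small ball missing $P$. By induction we may therefore assume that $\Sigma$ is unstabilized if $P$ misses $L$, and unperturbed if $P$ meets $L$.

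Choose a generic bridge function $f$. Push a small finger of $P$ upward, along $L$ at $y$ if $P$ meets $L$. We obtain a disk $U\subset P$, bounded by a level circle, whose only special points are a maximum of $f|P$ and, if $P$ meets $L$, the point $y$. We may assume that no other special point has its level in $f(U)$. Let $Z=(P-\mathrm{int}\,U)\times[-1,1]$ be a thin product neighborhood. It is a ball meeting $L$ in at most one unknotted arc. Smooth $\partial Z$ so that $f$ is generic for it, with one saddle and one maximum on the rim $\partial U\times[-1,1]$.

Now cut along $\partial Z$ instead of $P$. Use $Z$ itself to fill in the outer side, so that the outer pair is again $(M,L)$. Since $Z$ can be shrunk to a small ball centered on $\Sigma$, the surface $\Sigma$ is isotopic to a connected sum along $\partial Z$ whose outer factor is $\Sigma$ and whose inner factor is a sphere meeting the link at most twice. Neither factor has a pair that could be passed. By Propositions 1 and 2, the outer stack $\cS$ of $f$ satisfies $A(\cS)=\Sigma$.

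At the saddle on the rim, the circles $\partial U\times\{\pm1\}$ merge and the outer side gains a band. By Lemma 4.1.1 the outer side receives a 1-handle, which is weighted if $P$ meets $L$. The maximum on the rim affects only the inner side. So the part of $\cS$ from just below the rim to just above $U$ amalgamates to one low layer. Take its thick surface just above the rim.

The disk $P-\mathrm{int}\,U$ is a cap for the core of the rim, so the caps of the remaining thin surfaces can be chosen to miss it. Then $P$ lies in this low layer. Below the thick surface it is the co-core of the 1-handle. Above, it is a boundary-parallel disk meeting $L$ at most once, which is also a co-core. Proposition 1(3) completes the proof.\QED

We prove Proposition 1 in Section 3, Proposition 2 in Section 4, and Theorem 3 in Section 5.

\section{The proof of Proposition 1}

\subsection{Fibers}

\head{Lemma 3.1.1.} {\it Let two handle structures on $(C,T)$ be given, and finitely many points of $\partial_-C-T$ which are not feet of either. Then the two systems of fibers at these points are related by an isotopy of $(C,T)$ fixing $\partial_-C$.}

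\head{Proof.} Fibers that already agree may be added to $T$ as vertical arcs, so it suffices to treat one point $z$. Removing thin neighborhoods of the ghost arcs leaves a compression body in which fibers are still fibers. We may thus assume that there are no ghost arcs, and that both structures are reduced. Let $F$ be the component of $\partial_-C$ containing $z$.

Case 1. $F$ meets $T$.

Choose an arc $\delta\subset F$ from $z$ to the end of a vertical arc $\tau$, missing the other punctures and all feet. In either structure, $\delta\times I$ is a rectangle between the fiber and $\tau$. Move the first fiber across its rectangle until it is next to $\tau$, and then across the other rectangle to the second fiber. The lower end traces a contractible loop in $F-T$, so the isotopy can be corrected to fix it.

Case 2. $F$ misses $T$ and has positive genus.

Choose simple closed curves $c,c'\subset F$ which miss all feet and cross only at $z$. Take the annulus $c\times I$ of the first structure and the annulus $c'\times I$ of the second, and make them transverse. The intersection arc that starts at $z$ must end on $\partial_+C$. It spans both annuli, so it is isotopic to both fibers.

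Case 3. $F$ is a sphere missing $T$.

A loop can be pushed off the spine and into $\partial_+C$, so $\pi_1(\partial_+C-T)\to\pi_1(C-T)$ is onto on each component. Hence the two fibers are homotopic in $C-T$, with their upper ends free on $\partial_+C$. A self-crossing during the homotopy can be avoided by passing the strand around the sphere $F$ (the light bulb trick).\QED

\subsection{Amalgamations}

For Heegaard splittings the next lemma is well known; see [La].

\head{Lemma 3.2.1.} {\it Up to isotopy, an allowed amalgamation does not depend on the handle structures.}

\head{Proof.} The construction uses the structure on $W_1$ only through its fibers at the feet of the spine of $V_2$. At a foot on $T$, the fiber is an arc of $T$. At the other feet, Lemma 3.1.1 applies. So we may change the structure on $W_1$, provided that there are no common feet before or after. Upside down, the same holds for $V_2$. A reduced structure on $W_1$, with its feet off $T$ in general position, has no foot in common with either of two structures on $V_2$ which we wish to compare. Any two choices can therefore be joined by changing one side at a time.\QED

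Let $\cS$ be spherical. Each component of a thin surface separates $S^3$, so the components of the layers are the vertices of a tree whose edges are the thin spheres. A \emph{leaf} is a component with exactly one boundary sphere. A leaf has no ghost arc: both ends would lie on that sphere, and the thick surface would have positive genus. Hence a leaf can always be amalgamated with the adjacent layer along its boundary. We call this \emph{absorbing} the leaf. The result is again a stack.

Amalgamating $k$ spheres along a tree of $k-1$ thin spheres gives a connected surface of Euler characteristic $2k-2(k-1)=2$. Thus amalgamations and absorptions preserve the class of spherical stacks. Amalgamations also preserve the class of ghost-free stacks, and for these they are always allowed.

\head{Lemma 3.2.2.} {\it Let $\cS'$ and $\cS''$ be obtained from $\cS$ by amalgamating along $F'$ and $F''$. Suppose either that $\cS$ is ghost-free and $F',F''$ are thin surfaces, or that $\cS$ is spherical, $F''$ bounds a leaf, and $F'$ is a thin surface or bounds a leaf. Then amalgamating $\cS'$ along $F''-F'$ and $\cS''$ along $F'-F''$ is allowed, and the results are isotopic.}

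\head{Proof.} Choose reduced structures on all compression bodies of $\cS$. Consider an ascending chain of fibers which starts at a foot of some $W_i$, ends at a foot of some $V_j$, and meets the thin surfaces only in $F'\cup F''$. General position removes all such chains except those in $L$, which join two ghost arcs.

In the ghost-free case there are no such chains. In the spherical case, a chain meeting $F''$ starts or ends in the leaf, which has no ghost arcs. A chain missing $F''$ is a single point of $F'$, which is excluded because amalgamation along $F'$ is allowed.

So the amalgamations can be performed in either order, using these structures and the ones they induce. In both orders, the new lower spines consist of the old lower spines with every foot on $F'\cup F''$ extended downward along fibers. The results are therefore isotopic.\QED

\subsection{The splitting $A(\cS)$}

\head{The proof of Proposition 1.} We use induction on the total number of components of the thin surfaces; empty thin surfaces can be ignored. If this number is zero, let $A(\cS)=\cS$. Otherwise obtain $\cS''$ from $\cS$ by an amalgamation in the ghost-free case, and by absorbing a leaf in the spherical case. Let $\cS'$ be obtained from $\cS$ by any amalgamation or, in the spherical case, any absorption. By Lemma 3.2.2 and induction, $A(\cS')=A(\cS'')$. Define $A(\cS)$ to be this common value. Then (1) holds, and it shows that the two definitions agree when both apply.

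For (2) and (3), let $X=V\cup W$ be the layer containing the two given disks; in the spherical case, let it be the component containing them. A tree with an edge has at least two leaves. So in both cases $A(\cS)$ can be computed by steps in which any piece amalgamated with $X$ has no ghost arcs. Say such a piece lies below $X$, and give its upper compression body a reduced structure. The new thick surface is the old thick surface of $X$, tubed along fibers of $V$ that miss $L$ and along a spine lying outside $X$.

Choose a structure on $V$ in which the given disk is a co-core; for a bridge disk, use the frontier of its neighborhood. The fibers then miss this disk, and we can make their upper ends miss the disk in $W$. So both disks survive in the amalgamation, and co-cores remain co-cores. This proves (3) and the first part of (2).

Cancelling a stabilizing or perturbing pair changes $V$ in one of three ways: it cuts $V$ along the chosen co-core, it makes the corresponding handle weighted, or it removes the bridge cut off by the chosen frontier. In each case the chosen fibers remain fibers. Hence cancelling commutes with each step, which proves the rest of (2).\QED

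\section{The proof of Proposition 2}

\subsection{The layers of $\cS_\pm(f)$}

Let $Y$ be the region between two levels of $f$, and let $Y_\pm\subset M_\pm$ be obtained from it by cutting and capping. We refer to $Y_\ep$ as \emph{side} $\ep$. It is the union of the part of $Y$ on one side of $P$ with a ball $B_Q\subset B_\ep$ for each component $Q$ of $P\cap Y$. Each $B_Q$ contains at most one arc of $L_\ep$, and this arc is unknotted.

We denote some simple layers by letters. The letters $\one$ and $\two$ stand for a product with a 1-handle or a 2-handle attached, and $\one^*$ and $\two^*$ for their weighted versions. The letter $\cupL$ stands for a product containing one extra bridge with both ends on the top, and $\capL$ for one with both ends on the bottom. Thus $\one,\one^*,\cupL$ are low and $\two,\two^*,\capL$ are high.

A saddle $p$ of $f|P$ is a \emph{merge} if two circles of $P$ join as the level rises past $p$, and a \emph{split} otherwise. It is \emph{turning} if the two circles that are joined, or produced, are both essential. At $p$ a band in the level surface moves from one side of $P$ to the other. Let $\alpha_p$ be the core of this band in the lower level. Let $\ep(p)$ be the side that gains the band if $p$ is a merge, and the side that loses it if $p$ is a split. Fix a gradient-like vector field on $P$, and let $\delta_p\subset P\cap Y$ be the descending arc of $p$. For $x\in P\cap L$, let $\sigma(x)$ be the side into which $L$ ascends from $x$.

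\head{Lemma 4.1.1.} {\it Suppose that $Y$ contains one special point $p$. Then $Y_+$ and $Y_-$ are products, with the following exceptions.

(1) A critical point of $f$ gives the corresponding handle on its own side. A minimum or maximum of $f|P$ gives a 0-handle or a 3-handle on one side.

(2) If $p\in P\cap L$, then exactly one of the circles just above and just below $p$ is essential. If it is the upper one, side $\sigma(p)$ is $\cupL$. If it is the lower one, side $-\sigma(p)$ is $\capL$.

(3) If $p$ is a merge which is not turning, side $\ep(p)$ is $\one$. If it is turning, side $\ep(p)$ is $\one^*$ and the other side is $\capL$.

(4) If $p$ is a split which is not turning, side $\ep(p)$ is $\two$. If it is turning, side $\ep(p)$ is $\two^*$ and the other side is $\cupL$.}

\medskip
We prove this together with a description of the disks involved. The descriptions for $\two$, $\two^*$ and $\cupL$ are obtained by turning these upside down.

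\head{Lemma 4.1.2.} {\it (1) For a merge $p$, the core of $\one$ is $\delta_p$, and the core of $\one^*$ is parallel to $\delta_p$. The boundary of the co-core is an arc across the band together with a chord of the upper cap. The chord separates the parts of the cap that come from the two lower circles.

(2) The shadow of $\capL$ is $\alpha_p$ for a turning merge, and a short arc from $L$ to $P$ for a point of $P\cap L$. In both cases it is extended across the adjacent caps to their punctures.

(3) A flow line of $P$ which crosses $Y$ without meeting $p$ is a fiber on both sides.}

\head{Proof of Lemmas 4.1.1 and 4.1.2.} If $Q$ is an annulus without special points, then $B_Q$ is a product. At a minimum of $f|P$, one side acquires a small disk, which is capped to a new sphere. On the other side that disk is replaced by its cap. Maxima are symmetric. This gives Lemma 4.1.1(1).

Let $p=x$. Then $Q$ is an annulus, and $y$ lies beyond exactly one of its boundary circles. This circle is the essential one, and the arc in $B_Q$ runs from $x$ to its cap. On one side this arc continues $L$ monotonically. On the other side it turns back and forms a bridge, with a bridge disk that meets $P$ in a flow line from $x$.

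Let $p$ be a merge, so that $Q$ is a pair of pants. On side $\ep(p)$, the ascending arc of $p$ in $Q$ cobounds a disk in $Y$ with an arc across the band, and a disk in $B_Q$ with a chord of the upper cap. The union of these two disks cuts $Y_{\ep(p)}$ into a product, and $\delta_p$ crosses it once. If $p$ is turning, the arc in $B_Q$ joins the two lower caps and is parallel to $\delta_p$, so it is a core of the handle. Otherwise the arc, if there is one, joins a lower cap to the upper cap and is vertical.

On the other side, $B_Q$ gives a parallelism between the upper cap and the union of the band with the two lower caps. So this side is a product, apart from the arc in $B_Q$. The arc is vertical unless $p$ is turning. In that case it is a bridge, and its bridge disk is the union of the disk between $\alpha_p$ and $\delta_p$ with a disk in $B_Q$. Splits are symmetric.

All these disks meet $P$ only in flow lines through $p$. The other flow lines miss them and are vertical in the complementary products.\QED

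\subsection{A path of bridge functions}

\head{Lemma 4.2.1.} {\it The functions $f_0$ and $f_1$ are joined by a path $f_s$ of generic bridge functions, apart from finitely many events of the following types.

(a) Two critical points of $f_s$, of indices 0 and 1 or of indices 2 and 3, are born or die away from $P\cup L$.

(b) An extremum and a saddle of $f_s|P$ are born or die away from $L$.

(c) A critical point of $f_s$ crosses $P$. At that moment it is a nondegenerate minimum of $f_s|P$ if its index is at most 1, and a nondegenerate maximum otherwise.

(d) Two special points exchange levels.}

\head{Proof.} First ignore $P$. After an ambient isotopy, both functions belong to the same surface. The co-cores of the 1-handles of a bridge function form a \emph{complete system} in $V$: they cut $V$ into $\partial_-V\times I$ and balls containing at most one bridge each. Since $V-L$ is irreducible, the usual outermost arc argument joins any two complete systems through complete systems, by isotopies and by adding or removing one disk at a time. Adding a disk corresponds to a birth of critical points of indices 0 and 1.

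Two functions with the same system can be deformed to agree near its disks, near $\Sigma$ and near their minima. What remains of $V$ consists of products, on which they are joined by a path without critical points. This is the fact that a diffeomorphism of $F\times I$ fixing $F\times\{0\}$ is isotopic to the identity relative to $F\times\{0\}$, for a compact orientable surface $F$; see [W], and [C] for the sphere. The same argument applies to $W$.

Now perturb the path so that births and deaths occur off $P$, and critical points cross $P$ transversally in time. Near a crossing of index 1 or 2, compose with a family of diffeomorphisms which are supported near the critical point and fix it. In this way we can arrange that the Hessian is positive definite on the tangent plane of $P$ for index 1, and negative definite for index 2. For indices 0 and 3 this is automatic. We count the coincidences of level among the special points near a crossing as part of that event. Away from the crossings, general position for one-parameter families leaves only (a), (b) and (d). In particular, it is a condition of codimension two for a point of $P\cap L$ to be critical for $f_s|P$.\QED

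\subsection{Comparing two stacks}

Between events, the stacks $\cS_\pm(f_s)$ change by isotopy. Fix an event, and let $Y$ be a thin region between two levels which contains it. Over a short interval of time, an isotopy preserving $P$ and $L$ identifies the manifolds $Y_\pm$ and all the other layers. So each of $Y_+$ and $Y_-$ carries two stacks, one before the event and one after it. The \emph{word} of such a stack lists its non-product layers from bottom to top.

\head{Lemma 4.3.1.} {\it The two stacks on $Y_\ep$ are equivalent in each of the following cases.

(i) All letters of both words are low, or all are high.

(ii) The words consist of the same two letters in opposite orders. One letter is high, the other is $\one$ or $\one^*$ and comes from the same merge $p$ in both words, and the two are not both weighted.

(iii) The event is of type (d), and the two points do not lie in one component of $P\cap Y$.}

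\head{Proof.} (i) Both stacks amalgamate to the trivial splitting of the compression body $Y_\ep$.

(ii) When the low letter comes first, the amalgamation has the core of that letter as its lower spine. When it comes second, the lower spine is its core extended downward by fibers. For $\one^*$, this is the same arc of $L_\ep$ in both cases. For $\one$, it is the descending arc $\delta_p$ in both cases, by Lemma 4.1.2(1) and (3). This arc varies by isotopy during the event, because no flow line joins the two special points. A splitting is determined by its lower spine.

(iii) At the moment of the event, associate to each of the two points its component of the intersection of $P$ with the level surface, or the point itself if it is off $P$. These two sets have disjoint neighborhoods, and their caps are disjoint too. So the two letters are attached over disjoint parts of the level, and $Y_\ep$ is a product elsewhere. Their order therefore does not affect the amalgamation.\QED

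\head{Lemma 4.3.2.} {\it Suppose that one word is a low letter followed by a high letter, and that their disks give a cancelling pair in the level between them. If the other word has at most one letter, then up to equivalence its stack is obtained from the first by cancelling this pair.}

\head{Proof.} After cancelling, one of the two compression bodies is a product. So we have the trivial splitting of the compression body $Y_\ep$.\QED

In events of types (a), (b) and (c), the letters are all low or all high. Indeed, in (b) one of the two circles at the saddle bounds a small disk missing $L$, so the saddle is not turning. It is a merge if the extremum is a minimum, and a split if it is a maximum. In (c), say for index at most 1, the special points are the critical point of $f_s$, a minimum of $f_s|P$, and possibly a point of $P\cap L$. The circle just below the last of these is inessential, so it gives $\cupL$. By Lemma 4.3.1(i), these three types of event are equivalences on both sides.

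\subsection{Two special points on one component}

\head{The proof of Proposition 2.} It remains to treat an event of type (d) in which both points lie in one component $Q$ of $P\cap Y$. An extremum of $f|P$ is isolated in its level of $P$, so each of the two points is a saddle or a point of $L$. Note that $Q$ is planar. Up to turning $Y$ upside down there are five cases. We read off the words from Lemma 4.1.1 and the disks from Lemma 4.1.2. Two shadows that meet only in one common end give a perturbing pair, as in Lemma 2.1.4.

\medskip
Case 1. The two points are $x$ and $y$.

Here $Q$ is an annulus, and only the circle between the two points is essential. The lower point, say $x$, gives $\cupL$ on side $\sigma(x)$. The upper point gives $\capL$ on side $-\sigma(y)$. If $\sigma(x)=\sigma(y)$, Lemma 4.3.1(i) applies on both sides. Otherwise one side has the word $\cupL\,\capL$, the other has the empty word, and the event interchanges them. The two shadows meet only at the puncture of the middle cap. By Lemma 4.3.2, this is a perturbing pass.

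\medskip
Case 2. The two points are $x$ and a merge $p$.

Let $a,b$ be the bottom circles of $Q$ and $c$ its top circle, where $x$ lies over $a$. Put $\sigma=\sigma(x)$ and $\ep=\ep(p)$.

If $y$ lies beyond $c$, then in both orders $x$ gives $\cupL$ and $p$ gives $\one$, so Lemma 4.3.1(i) applies. If $y$ lies beyond $a$, then in both orders $x$ gives $\capL$ on side $-\sigma$ and $p$ gives $\one$ on side $\ep$. So (i) or (ii) of that lemma applies on each side.

Suppose that $y$ lies beyond $b$. When $x$ comes first, it gives $\cupL$ on side $\sigma$, and $p$ is turning. When $p$ comes first, it is not turning, and $x$ gives $\capL$ on side $-\sigma$. If $\ep=\sigma$, then side $\ep$ has only low letters and the other side only high ones. If $\ep=-\sigma$, the words are
$$\begin{array}{c|cc}
 & \text{side }\sigma & \text{side }\ep\\ \hline
x\text{ first} & \cupL\,\capL & \one^*\\
p\text{ first} & \text{empty} & \one\,\capL
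\end{array}$$
In $\cupL\,\capL$ the shadows meet only at the puncture of the cap over $a$. In $\one\,\capL$ the shadow runs from the part of the middle cap that comes from $a$ to the puncture, which is in the part that comes from $b$. So it crosses the co-core once. By Lemma 4.3.2, this is a perturbing pass.

\medskip
Case 3. The two points are saddles $p,q$, and $Q$ has three bottom circles.

Both saddles are merges in either order. Say $\alpha_p$ joins $a$ to $m$, and $\alpha_q$ joins $m$ to $b$. Unless $a$ and $b$ are both essential, each saddle gives the same letters in both orders, and at most one is turning. Then Lemma 4.3.1(i) or (ii) applies on each side.

If $a$ and $b$ are essential, then the later saddle is turning and the earlier one is not. If $\ep(p)=\ep(q)$, Lemma 4.3.1(i) applies on both sides. Otherwise the side of the earlier saddle has the word $\one\,\capL$, the side of the later one has $\one^*$, and the event interchanges them. The shadow enters the middle cap in the part that comes from $m$, and the puncture is in the other part. So the shadow crosses the co-core once, and we have a perturbing pass.

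\medskip
Case 4. The two points are saddles, $Q$ has two bottom circles $a,b$, the arc $\alpha_p$ joins them, and $\alpha_q$ has both ends on $b$.

In either order $p$ is a merge and $q$ is a split. Let $d$ be the top circle that contains no part of $a$. If $\ep(p)\ne\ep(q)$, then side $\ep(p)$ has only low letters and side $\ep(q)$ only high ones. So suppose that $\ep(p)=\ep(q)=\ep$. Unless $a$ and $d$ are both essential, each saddle gives the same letters in both orders, and at most one is turning. Then Lemma 4.3.1(ii) applies on side $\ep$, and (i) on the other side.

If $a$ and $d$ are essential, then neither saddle is turning when $p$ comes first, and both are turning when $q$ comes first. The words are
$$\begin{array}{c|cc}
 & \text{side }-\ep & \text{side }\ep\\ \hline
p\text{ first} & \text{empty} & \one\,\two\\
q\text{ first} & \cupL\,\capL & \two^*\,\one^*
\end{array}$$
On side $-\ep$, the shadows meet only at the puncture of the cap that is adjacent to both saddles, and Lemma 4.3.2 applies.

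On side $\ep$, consider the layer $\one^*$. Its weighted core is parallel to $\delta_p$. Tubing the bottom of this layer along $\delta_p$ therefore gives a splitting of it in which the weighted core is part of an upper bridge. The rectangle of parallelism is a bridge disk, and it forms a perturbing pair with the co-core of the tube. Cancelling this pair gives back the trivial splitting.

The tubed splitting has no ghost arcs, so it can be amalgamated with the layer $\two^*$ below it. By Lemma 4.1.2(3), the lower spine of the result is $\delta_p$ extended along flow lines to the bottom of $Y$. This is also the lower spine of $\one\,\two$. So $\one\,\two$ is equivalent to a stack with a perturbing pair whose cancellation gives $\two^*\,\one^*$. Again we have a perturbing pass.

\medskip
Case 5. The two points are saddles, $Q$ has two bottom circles, and both $\alpha_p$ and $\alpha_q$ join them.

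Now the earlier saddle is a merge and the later one is a split. Whether the merge, or the split, is turning does not depend on the order, and at most one of them is turning. If $\alpha_p$ and $\alpha_q$ lie on the same side, then in both orders that side has only high letters and the other side only low ones.

Suppose that they lie on opposite sides. Then the side containing the arc of the later saddle has the word $\one\,\two$, $\one^*\,\two$ or $\one\,\two^*$. The other side has, respectively, the empty word, $\capL$ or $\cupL$. The event interchanges the two sides. Outside the middle cap, the co-core of the 1-handle and the core of the 2-handle are disjoint. In the middle cap they are chords with linked ends, and they cross once. If the cap has a puncture, it lies in the quadrant determined by the essential bottom circle and the essential top circle. By Lemma 4.3.2, this is a stabilizing or meridional pass.

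\medskip
Thus every event is an equivalence on both sides or, up to equivalence, a pass.

If $P$ misses $L$, there are no weighted handles, so all the stacks are ghost-free. The only passes are then the stabilizing ones of Case 5.

If the bridge surfaces are spheres, then the 0-handles and 1-handles of $f_s$ form a tree, and so do the 2-handles and 3-handles. All regular levels are therefore unions of spheres, and they remain so after cutting and capping. So all the stacks are spherical. The passes of Case 5 cannot occur, since two closed curves on a sphere cannot cross exactly once.\QED

\section{The proof of Theorem 3}

Take a torus $\Sigma_+$ and two isotopic essential curves $d,e$ on it which cross in two points and cut off two bigons. Put one puncture in each bigon, say $z$ and $z'$. Attach solid tori to the two sides of $\Sigma_+$, each containing a bridge from $z$ to $z'$, so that $d$ bounds a compressing disk $D$ below and $e$ bounds a compressing disk $E$ above. We obtain a bridge torus for a knot $K$ in $S^2\times S^1$. It is not stabilized, since the manifold is not $S^3$.

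The disks $D$ and $E$ and the two bigons form a cycle that generates $H_2(S^2\times S^1)$. The bigons lie on opposite sides of $d$, so they occur in this cycle with opposite orientations. The knot crosses $\Sigma_+$ in opposite directions at $z$ and $z'$. Hence $K$ represents twice a generator of $H_1(S^2\times S^1)$. If $\Sigma_+$ were perturbed, cancelling would place $K$ in one of the solid tori, meeting a meridian disk once, and $K$ would be a generator. So $\Sigma_+$ is not perturbed.

We form a connected sum $\Sigma$ at $z$ with a 2-bridge sphere $\Sigma_-$. This replaces a neighborhood of $z$ by a disk $\Omega$ with three punctures. A neighborhood of the union of $d$, $e$ and the bigon containing $\Omega$ is a disk with two holes. Draw it in the plane, with the holes at $1$ and $5$ and the punctures at $2,3,4$ on the real axis. We may assume that $d$ encloses $1,2,3,4$ and that $e$ encloses $2,3,4,5$.

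Let $c_{23}$ and $c_{34}$ be the boundaries of neighborhoods of the segments $[2,3]$ and $[3,4]$. Let $c_{14}$ be the boundary of a neighborhood of an arc from $1$ to $4$ in the upper half-plane, inside $d$. Let $c_{25}$ be defined in the same way by an arc from $2$ to $5$ in the lower half-plane, inside $e$. Write $t_{ij}$ for the right-handed Dehn twist about $c_{ij}$.

Choose $\Sigma_-$ so that one lower bridge has the shadow $t_{23}[3,4]$ and one upper bridge has the shadow $t_{34}[2,3]$. In the torus that double covers $\Sigma_-$, these shadows lift, in a suitable basis, to the classes $(1,-2)$ and $(2,1)$. So the knot is the 2-bridge knot of type $5/2$, the figure-eight knot. As it is nontrivial, $\Sigma_-$ is not perturbed.

Cut the lower side of $\Sigma$ along $D$. The inside of $d$ becomes a sphere with one hole and three punctures, in which $c_{23}$ is isotopic to $c_{14}$. The isotopy carries the bridge disk along, so $t_{14}[3,4]$ is also a shadow of the lower bridge in $\Sigma$. In the same way, using $E$, the arc $t_{25}[2,3]$ is a shadow of the upper bridge.

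The curves $c_{14}$ and $c_{25}$ are disjoint, $c_{14}$ misses $[2,3]$, and $c_{25}$ misses $[3,4]$. Hence these two shadows are the images of $[3,4]$ and $[2,3]$ under the single homeomorphism $t_{14}t_{25}$. They meet only in the puncture $3$, so $\Sigma$ is perturbed.\QED

\head{References.}
\medskip

[B] D. Bachman, Connected sums of unstabilized Heegaard splittings are unstabilized, Geom. Topol. 12 (2008), 2327--2378.

[C] J. Cerf, Sur les diff\'eomorphismes de la sph\`ere de dimension trois ($\Gamma_4=0$), Lecture Notes in Math. 53, Springer, 1968.

[D] H. Doll, A generalized bridge number for links in 3-manifolds, Math. Ann. 294 (1992), 701--717.

[FS] M. Freedman and M. Scharlemann, Uniqueness in Haken's theorem, arXiv:2004.07385.

[HS] C. Hayashi and K. Shimokawa, Thin position of a pair (3-manifold, 1-submanifold), Pacific J. Math. 197 (2001), 301--324.

[Ki] R. Kirby, Problems in low-dimensional topology, in: Geometric Topology, AMS/IP Stud. Adv. Math. 2, 1997.

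[La] M. Lackenby, An algorithm to determine the Heegaard genus of simple 3-manifolds, Algebr. Geom. Topol. 8 (2008), 911--934.

[Le] J. H. Lee, Unperturbed weakly reducible non-minimal bridge positions, Hiroshima Math. J. 53 (2023), 191--198; arXiv:2201.10153.

[Mo] K. Morimoto, There are knots whose tunnel numbers go down under connected sum, Proc. Amer. Math. Soc. 123 (1995), 3527--3532.

[Q] R. Qiu, Stabilizations of reducible Heegaard splittings, arXiv:math/0409497.

[QS] R. Qiu and M. Scharlemann, A proof of the Gordon conjecture, Adv. Math. 222 (2009), 2085--2106.

[RS] H. Rubinstein and M. Scharlemann, Comparing Heegaard splittings of non-Haken 3-manifolds, Topology 35 (1996), 1005--1026.

[Sa] M. Scharlemann, A strong Haken theorem, arXiv:2003.08523.

[Sb] H. Schubert, \"Uber eine numerische Knoteninvariante, Math. Z. 61 (1954), 245--288.

[Sc] J. Schultens, The classification of Heegaard splittings for (compact orientable surface)$\,\times\,S^1$, Proc. London Math. Soc. 67 (1993), 425--448.

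[T] S. A. Taylor, Equivariant Heegaard genus of reducible 3-manifolds, arXiv:2006.07198.

[TT] S. A. Taylor and M. Tomova, Thin position for knots, links, and graphs in 3-manifolds, arXiv:1606.03331.

[W] F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, Ann. of Math. 87 (1968), 56--88.

\end{document}
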